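\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,theorem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}}
\newenvironment{proof}{\par\noindent\textbf{Proof:} }{\hfill q.e.d.\par\medskip}
\renewcommand{\thepart}{\arabic{part}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\bGL}{\mathbf{GL}}
\newcommand{\Build}{\mathfrak{B}^1}
\newcommand{\hfr}{\mathfrak{h}}
\newcommand{\afr}{\mathfrak{a}}
\newcommand{\Trans}{\mathcal{T}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\row}{\operatorname{row}}
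\newcommand{\diag}{\operatorname{diag}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\U}{\operatorname{U}}

\title{Canonical maps between Bruhat--Tits buildings\\
of classical groups by restriction of norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper gives a short proof of the main theorem of Skodlerack's thesis
\cite{Sk1}, which constructs and characterises the embedding of the building of
a centraliser into the building of a classical group. We regard the points of
a building as norms. The proof is organised around one observation: the inverse
of the embedding is the restriction of a norm to a subspace. In part two the
same observation gives the theorem of the thesis on embedding types.

\subsection*{Part 1}

Let $\bG=\bU(h)$ be the unitary group of a signed hermitian space $V$ over a
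skewfield $D$ whose centre $k$ is a local field of odd residue characteristic.
Let $\bH$ be the centraliser of a rational Lie algebra element $\beta$ for which
$E=k[\beta]$ is semisimple. By \cite[Theorem 6.1]{Sk1} there is an affine
equivariant embedding $j$ of the enlarged building of $\bH$ into that of $\bG$
which is compatible with the Lie algebra filtrations (\textbf{CLF}). It respects
apartments, its image is explicit, and it is unique up to translation. We prove
all of this, including the quaternionic and the inseparable cases. The full
statement is theorem \ref{thmMain}.

General functoriality results for buildings are due to Landvogt \cite{La}.
CLF-maps were introduced by Broussous and Lemaire \cite{BL} for $\bGL_m(D)$.
Broussous and Stevens \cite{BS} constructed $j$ for $D=k$ and proved uniqueness
in a special case. The only proof of the whole theorem known to us is that of
\cite{Sk1}, published in condensed form as \cite{Sk2}. It builds $j$ from the
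map of \cite{BL} and imports from there the image, the affineness, the
CLF-property and the torality. For existence as well as for uniqueness it needs
\cite[10.3]{BS}, extended to skewfields. It then factorises an arbitrary
CLF-map and treats the factors case by case, the case $\beta=0$ by a matrix
calculation in a Witt basis.

We use none of these results. We assume only the description of buildings by
norms, which already underlies the statement, and textbook facts on buildings
and algebras. These are recalled in sections \ref{secNorms} and \ref{secCLF}.
The simplifications are the following.
\begin{enumerate}
\item For a field factor $E_i$ of $E$, either $E_i\otimes_kD$ is a skewfield,
or $E_i$ and $D$ share a quadratic subfield. In the second case a norm
compatible with $E_i$ and $D$ is the same thing as a norm on one eigenspace of an
involution. This replaces the theory of \cite{BL} (section \ref{secCLF}).
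\item Restriction commutes with shifting a norm along a family of idempotents.
This gives affineness, the statement on apartments and torality in one step
(section \ref{secToral}).
\item An identity in the commutative algebra $E$ shows that every CLF-map takes
its values in the image of $j$. Operators of rank one and two then locate these
values up to translation. Neither \cite[10.3]{BS} nor a factorisation is needed
(section \ref{secUnique}).
\end{enumerate}
The first step uses that $D$ has degree at most two, which is automatic here.
It does not reprove \cite{BL} for skewfields of higher degree.

Several ingredients come from earlier work. The eigenspace decomposition is
modelled on the one used for unramified $E$ in \cite[II.3]{BL}, and in that case
the description by restriction appears in \cite[chapter 11]{Sk1}. Cutting $V$
down by an idempotent of $E\otimes_kD$ is standard Morita theory; for
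quaternionic groups compare \cite{Sk4}. Self-duality is detected by square norms
in \cite{BT2} and \cite[3.5]{BS}. Multiplying by $\beta$ to make a symmetric
element skew is an idea of \cite[11.2]{BS}. The argument with three chambers in
lemma \ref{lemRigid} is that of \cite[section 4.4]{Sk1}.

\subsection*{Part 2}

Broussous and Grabitz \cite{BG} attach an embedding type to a field normalising
a hereditary order. In \cite[Theorem 11.3]{Sk1} and \cite{Sk3} this type is
recovered from barycentric coordinates in the building of a centraliser. The
proof there treats vertices first and reaches the general case by a rank
reduction and a change of the skewfield. In section \ref{secTypes} we read off
the coordinates directly. Part 1 does not depend on this section.

\section*{General notation}

\begin{enumerate}
\item $k$ is a non-Archimedean local field with finite residue field and
normalised valuation $\nu$. The extension of $\nu$ to a skewfield of finite
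dimension over $k$ is again called $\nu$. It is never renormalised.
\item Vector spaces over skewfields are finite dimensional right vector spaces.
\item $\Z(N)$ is the centre of $N$, and $\bH^0$ is the identity component of
$\bH$.
\item A map is \emph{affine} if it preserves weighted barycentres of pairs of
points.
\end{enumerate}

\part{Buildings of centralisers in classical groups}

In this part the residue characteristic is odd, so $\nu(2)=0$.

\section{Norms and buildings}\label{secNorms}

\begin{assumption}
In this section $\Delta$ is a skewfield of finite dimension over $k$ and $W$ is
a non-zero $\Delta$-vector space. Where a form occurs, $h$ is a non-degenerate
$\epsilon$-hermitian form on $W$, linear in the second variable, for an
involution $\rho$ of $\Delta$ preserving $\nu$. Its adjoint involution is
$\sigma$, and $a$ is \emph{skew} if $\sigma(a)=-a$.
\end{assumption}

\subsection{Norms and duality}

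A \emph{$\Delta$-norm} is a map $x:W\to\R\cup\{\infty\}$, finite outside $0$,
such that
\[
x(v+w)\ge\min(x(v),x(w)),\qquad x(wd)=x(w)+\nu(d)\quad(d\in\Delta).
\]
In the second condition it suffices to check ``$\ge$'', since this can be
applied to $d^{-1}$ too. A norm is equivalent to its lattice function
$t\mapsto\{w\mid x(w)\ge t\}$. We write $x\sim x'$ if $x'=x+c$ for a real
constant $c$. A decomposition $W=\bigoplus W^s$ \emph{splits} $x$ if
$x(\sum w_s)=\min x(w_s)$ for $w_s\in W^s$, and a basis splits $x$ if its lines
do. Any two norms have a common splitting basis, see \cite{GI} and
\cite[1.26]{BT1}.

The \emph{square norm} of $x$ on $\End_\Delta(W)$ and the \emph{dual} of $x$ are
\[
\hat x(a)=\inf_{w\ne0}\bigl(x(aw)-x(w)\bigr),\qquad
x^\#(v)=\inf_{w\ne0}\bigl(\nu(h(v,w))-x(w)\bigr).
\]
The square norm is a $k$-norm with $\hat x(ab)\ge\hat x(a)+\hat x(b)$. A
decomposition splits $x$ if and only if $\hat x(p)\ge0$ for each of its
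projections $p$.

\begin{remark}\label{remDual}
\begin{enumerate}
\item If the basis $(w_s)$ splits $x$, both infima may be taken over the $w_s$.
So the $h$-dual basis splits $x^\#$, with values $-x(w_s)$. In particular
$x^{\#\#}=x$.
\item If $p$ is an idempotent with $\hat x(p)\ge0$ and $v\in\sigma(p)W$, the
infimum defining $x^\#(v)$ may be taken over $pW$, because $h(v,w)=h(v,pw)$.
\item Let $[v,w]$ be the endomorphism $u\mapsto v\,h(w,u)$. The definitions give
\begin{equation}\label{eqRankOne}
\sigma([v,w])=\epsilon[w,v],\qquad \hat x([v,w])=x(v)+x^\#(w).
\end{equation}
\end{enumerate}
\end{remark}

\begin{lemma}\label{lemInv}
Let $\iota$ be an additive involution of $W$ with $x\circ\iota=x$. If
$\iota w_\pm=\pm w_\pm$, then $x(w_++w_-)=\min(x(w_+),x(w_-))$.
\end{lemma}

\begin{proof}
For $w=w_++w_-$ we have $w_\pm=\frac12(w\pm\iota w)$, hence $x(w_\pm)\ge x(w)$.
\end{proof}

\begin{lemma}\label{lemSquare}
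\begin{enumerate}
\item We have $\hat x=\hat x'$ if and only if $x\sim x'$.
\item The square norm of $x^\#$ is $\hat x\circ\sigma$.
\item The class of $x$ contains a self-dual norm if and only if $x^\#\sim x$,
and then it contains exactly one.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix a non-zero linear form $l$. The map $u\mapsto v\,l(u)$ has square norm
$x(v)+c$ with $c\in\R$ independent of $v$. So $\hat x$ determines the class of
$x$. The converse is clear.

2. Since $\nu(h(av,w))=\nu(h(\sigma(a)w,v))$, the square norm of $x^\#$ at $a$ is
\[
\inf_{v,w\neq0}\bigl(\nu(h(av,w))-x(w)-x^\#(v)\bigr)
=\inf_{w\neq0}\bigl(x^{\#\#}(\sigma(a)w)-x(w)\bigr)=\hat x(\sigma(a)).
\]

3. This follows from $(x+c)^\#=x^\#-c$.
\end{proof}

\subsection{The buildings of $\bGL_\Delta(W)$ and $\bU(h)$}

The first group is considered over the centre of $\Delta$, the second over the
fixed field of $\rho$ in this centre. We call $(W,h)$ \emph{exceptional} if
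$\rho=\id$, $\epsilon=1$ and $W$ is a hyperbolic plane. Then $\bU(h)$ is the
isotropic orthogonal group $\bO_2^{is}$. We recall the standard description of
the enlarged buildings. The identifications are affine and equivariant for the
action $gx=x\circ g^{-1}$.

\begin{enumerate}
\item[(B1)] \cite[2.11]{BT1} The enlarged building of $\bGL_\Delta(W)$ is the
set of all norms. An apartment consists of the norms split by a given basis, and
the values on this basis are affine coordinates. Its maximal split torus
consists of the diagonal matrices with central entries.
\item[(B2)] \cite[2.9, 2.12, 2.13]{BT2} The enlarged building of $\bU(h)$ is the
set of self-dual norms. An apartment consists of those split by a given Witt
decomposition
\[
W=W^0\oplus\bigoplus_{s>0}(w_s\Delta\oplus w_{-s}\Delta),\qquad h(w_s,w_{-s})=1.
\]
On the anisotropic part $W^0$ such a norm is $\frac12\nu(h(w,w))$, and the
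numbers $x(w_s)=-x(w_{-s})$ are affine coordinates. The maximal split torus acts
trivially on $W^0$ and by scalars $c_s^{\pm1}$ on $w_{\pm s}$.
\item[(B3)] \cite[\S2]{Ti} Each of these buildings is the product of a thick
Euclidean building, possibly reducible or a point, and a real vector space. The
dimension of the latter is the split rank of the centre of the identity
component. It is one for $\bGL_\Delta(W)$ and in the exceptional case, and zero
otherwise. Any two facets lie in a common apartment.
\end{enumerate}

\begin{definition}
A \emph{translation} is the action of an element of the vector space in (B3).
For $\bGL_\Delta(W)$ it is a map $x\mapsto x+c$, and in the exceptional case it
adds a constant to the coordinate $x(w_1)$. The \emph{Lie algebra filtration} of
$x$ is $t\mapsto\{a\mid\hat x(a)\ge t\}$, where $a$ runs over $\End_\Delta(W)$ in
(B1) and over the skew elements in (B2).
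\end{definition}

These are the filtrations of \cite{Sk1}. For their comparison with the
Moy--Prasad filtrations, which we do not need, see \cite{BL} and \cite{Le}.

\begin{remark}
In the exceptional case the enlarged building is a line, and (B2) amounts to
saying that $w_1,w_{-1}$ split every self-dual norm $x$. This can be checked
directly. The infimum defining $x^\#(w_1)$ is attained at some $w=w_1a+w_{-1}$,
so $x(w)=-x(w_1)$. From $2x(w)\le\nu(h(w,w))=\nu(a)$ we get $x(w_1a)\ge x(w)$,
hence $x(w_{-1})\ge-x(w_1)$. By (\ref{eqRankOne}) the two projections
$[w_{\pm1},w_{\mp1}]$ therefore have square norm $\ge0$.
\end{remark}

\section{A map compatible with the Lie algebra filtrations}\label{secCLF}

\begin{assumption}\label{assMain}
For the rest of part 1, $D$ is a central skewfield of finite dimension over $k$
with a continuous involution $\rho$, and $k_0$ is the fixed field of $\rho$ in
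$k$. We fix a non-degenerate $\epsilon$-hermitian space $(V,h)$ over $D$ with
adjoint involution $\sigma$, and a skew element $\beta\in\End_D(V)$ such that
$E=k[\beta]$ is a product of fields $E_i$, $i\in J$. We put $\bG=\bU(h)$ and let
$\bH$ be the centraliser of $\beta$ in $\bG$.
\end{assumption}

\subsection{The building of the centraliser}

Let $1_i$ be the identity of $E_i$, and put $V_i=1_iV$ and $\beta_i=1_i\beta$.
Define $-i$ by $\sigma(1_i)=1_{-i}$. The $k_0$-isomorphism $\sigma:E_i\to E_{-i}$
preserves $\nu$. Let $J_{un}$ be the set of indices with $i=-i$, let $J_+$
contain one index from each remaining pair, and put $I=J_{un}\cup J_+$.

The centraliser of $E$ in $\End_D(V)$ is a product $B=\prod_{i\in J}B_i$ of
central simple $E_i$-algebras. Write $B_i=\End_{\Delta_i}(W_i)$ with a skewfield
$\Delta_i$. Here $W_i$ is the simple $B_i$-module, and we may use any model of
it. For $i\in J_{un}$ the involution $\sigma|_{B_i}$ is adjoint to a signed
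hermitian form $h_i$ on $W_i$ \cite[3.1, 4.2]{KMRT}. We have
\[
\bH(k_0)=\{g\in B\mid\sigma(g)g=1\}\cong
\prod_{i\in J_{un}}\U(h_i)\times\prod_{i\in J_+}B_i^\times,
\qquad X:=\Build(\bH,k_0)=\prod_{i\in I}X_i,
\]
where $X_i$ is the set of self-dual norms on $W_i$ for $i\in J_{un}$ and the set
of all norms on $W_i$ for $i\in J_+$. If $\beta$ is separable, that is if all
$E_i|k$ are separable, the formula for $X$ holds because $\bH$ is the product of
the Weil restrictions of these classical groups. Otherwise it is the definition
of $X$, and $\bH^0(k_0)$ means $\bG(k_0)\cap\bH^0$, as in
\cite[section 4.6]{Sk1}.

The translations of the factors form a real vector space $\Trans$ acting freely
on $X$. Let $\hfr$ be the Lie algebra of skew elements of $B$. The filtration of
$\hfr$ at $x\in X$ is the direct sum of the filtrations at the $x_i$. It is the
lattice function of
\[
\ell_x(a)=\min_{i\in I}\hat x_i(1_ia),\qquad a\in\hfr .
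\]

\begin{definition}
\begin{enumerate}
\item A point $y\in\Build(\bG,k_0)$ is an \emph{extension} of $x\in X$ if
$\hat y|_\hfr=\ell_x$. A map $X\to\Build(\bG,k_0)$ is a \emph{CLF-map} if it sends
every point to one of its extensions.
\item A $D$-norm $y_i$ on $V_i$ is an \emph{$E_i$-$D$-norm} if it is also an
$E_i$-norm. A $D$-norm $y$ on $V$ is an \emph{$E$-$D$-norm} if it is split by
$\bigoplus V_i$ and every $y_i=y|_{V_i}$ is an $E_i$-$D$-norm. Equivalently,
\begin{equation}\label{eqED}
\hat y(e)\ge\nu(e)\qquad\text{for all }i\in J\text{ and }e\in E_i .
\end{equation}
We write $Y$ for the set of self-dual $E$-$D$-norms.
\end{enumerate}
\end{definition}

The lattice functions of the $E$-$D$-norms are the $o_E$-$o_D$-lattice functions
of \cite{Sk1}.

\subsection{Restriction of norms}

Because of the involution, $D$ is $k$ or a quaternion algebra
\cite[10.2.2]{Sch}. Over a local field $K$ of odd residue characteristic there
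are two square classes of units. If $u$ is a non-square unit and $\pi$ has odd
normalised valuation, then $(u,\pi)_K$ is the unique quaternion skewfield over
$K$, and every quadratic extension of $K$ embeds in it \cite[VI.2]{Lam}.

\begin{proposition}\label{propRes}
For each $i\in J$ one can take for $W_i$ a $B_i$-stable subspace of $V_i$ such
that $y\mapsto y|_{W_i}$ is a bijection from the $E_i$-$D$-norms on $V_i$ to the
$\Delta_i$-norms on $W_i$, and such that $y$ and $y|_{W_i}$ have the same square
norm on $B_i$.
\end{proposition}

\begin{proof}
We drop the index $i$, so $E$ is a field. If $D=k$, take $W=V$ and $\Delta=E$.
Now let $D$ be a quaternion algebra. We use the following statement.
\begin{quote}
$(*)$ Let $Q$ be a quaternion skewfield over $K\in\{k,E\}$, with standard
generators $q,q'$, so $qq'=-q'q$. A $K$-norm $y$ on a $Q$-vector space is a
$Q$-norm if $y(vd)=y(v)+\nu(d)$ holds for $d=q$ and $d=q'$.
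\end{quote}
Indeed, the conjugations by $q$ and $q'$ are commuting involutions of $Q$
preserving $\nu$. By lemma \ref{lemInv} their joint eigenvectors $1,q,q',qq'$
split $\nu$ over $K$. Expanding $d\in Q$ in this basis gives
$y(vd)\ge y(v)+\nu(d)$, which proves $(*)$.

\textbf{Case 1:} No non-square of $k$ is a square in $E$. Write $D=(u,\pi)_k$ as
above. Then $u$ is a non-square unit of $E$. The normalised valuation of $\pi$ in
$E$ is odd, since otherwise $\pi$ or $u\pi$ would be a square in $E$. So
$\Delta=E\otimes_kD$ is a skewfield, and we take $W=V$. By $(*)$ the
$E$-$D$-norms are exactly the $\Delta$-norms.

\textbf{Case 2:} Some $\lambda\in E\setminus k$ has its square in $k$. Choose
standard generators $q,q'$ of $D$ with $q^2=\lambda^2$. The map
$\iota(v)=\lambda^{-1}vq$ is an $E$-linear involution of $V$. We put
\[
W=\{v\in V\mid vq=\lambda v\},\qquad\Delta=E.
\]
Right multiplication by $q'$ anticommutes with $\iota$, so $V=W\oplus Wq'$ is the
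eigenspace decomposition. The algebra $B$ consists of the $E$-linear maps
commuting with $\iota$ and $q'$. These are the maps $w+w'q'\mapsto bw+(bw')q'$
with $b\in\End_E(W)$, so $B=\End_E(W)$.

An $E$-$D$-norm $y$ is preserved by $\iota$ because $\nu(\lambda)=\nu(q)$. For
$x=y|_W$ lemma \ref{lemInv} gives
\begin{equation}\label{eqFormula}
y(w+w'q')=\min\bigl(x(w),\,x(w')+\nu(q')\bigr),\qquad w,w'\in W.
\end{equation}
So $x$ determines $y$, and $\hat y=\hat x$ on $B$. Conversely, for any $E$-norm
$x$ on $W$, formula (\ref{eqFormula}) defines an $E$-norm on $V$. It is a
$D$-norm by $(*)$, because
\[
(w+w'q')q=\lambda w-\lambda w'q',\qquad (w+w'q')q'=w'q'^2+wq'
\]
and $q'^2\in k$.
\end{proof}

From now on the $W_i$ are these subspaces.

\begin{theorem}\label{thmExist}
For $y\in Y$ there is a unique point $x=\res(y)$ of $X$ with
\[
x_i=y|_{W_i}\quad(i\in J_+),\qquad x_i\sim y|_{W_i}\quad(i\in J_{un}).
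\]
The map $\res:Y\to X$ is bijective. Its inverse $j$ is an
$\bH(k_0)$-equivariant CLF-map.
\end{theorem}

\begin{proof}
The dual of an $E$-$D$-norm $y$ is an $E$-$D$-norm, by (\ref{eqED}) and lemma
\ref{lemSquare}(2). By remark \ref{remDual}(2) its restriction to $V_{-i}$
depends only on $y_i$; call it $y_i^\#$. Self-duality means $y_{-i}=y_i^\#$ for
all $i$. So an element of $Y$ is the same as a family of $E_i$-$D$-norms $y_i$,
$i\in I$, with $y_i$ self-dual for $i\in J_{un}$. We may thus treat each index
separately. For $i\in J_+$ proposition \ref{propRes} is the required bijection.

Let $i\in J_{un}$, let $y_i$ be any $E_i$-$D$-norm and put $z=y_i|_{W_i}$. The
restriction of $y_i^\#$ to $W_i$ and the $h_i$-dual $z^\#$ both have square norm
$\hat z\circ\sigma$. Hence $y_i^\#|_{W_i}\sim z^\#$. So restriction is a bijection
on classes which commutes with duality. By lemma \ref{lemSquare}(3) it induces a
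bijection between the self-dual norms. Thus $\res$ is well defined and bijective.
It is equivariant because $B$ stabilises the $W_i$.

Finally let $y=j(x)$ and $a\in\hfr$. The elements $1_ia$ and
$1_{-i}a=-\sigma(1_ia)$ have the same value under $\hat y$. Therefore
\[
\hat y(a)=\min_{i\in J}\hat y(1_ia)=\min_{i\in I}\hat x_i(1_ia)=\ell_x(a).
\]
This is the CLF-property.
\end{proof}

\section{Torality}\label{secToral}

\begin{definition}
For separable $\beta$, a map $X\to\Build(\bG,k_0)$ is \emph{toral} if every
maximal $k_0$-split torus $S$ of $\bH$ lies in a maximal $k_0$-split torus of
$\bG$ whose apartment contains the image of the apartment of $S$.
\end{definition}

\begin{proposition}\label{propToral}
The map $j$ is affine and sends every apartment into an apartment. It is toral
if $\beta$ is separable.
\end{proposition}

\begin{proof}
An apartment $\Sigma$ of $X$ is given by a basis of $W_i$ for each $i\in J_+$ and
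a Witt decomposition of $W_i$ for each $i\in J_{un}$. Let $p_1,\dots,p_n\in B$ be
the projections onto the lines of these bases and onto one line from each
hyperbolic pair. Put $p_{-s}=\sigma(p_s)$ and $p_0=1-\sum_{s\ne0}p_s$. The $p_s$
are pairwise orthogonal idempotents. For $t\in\R^n$ put $t_{-s}=-t_s$ and
$t_0=0$. For a norm $z$ on $V$ or on some $W_i$ define
\[
z^t(v)=\min_{-n\le s\le n}\bigl(z(p_sv)+t_s\bigr).
\]
Fix $x\in\Sigma$. By (B1) and (B2) the map $t\mapsto x^t=(x_i^t)_{i\in I}$ is an
affine bijection $\R^n\to\Sigma$.

Let $y=j(x)$. We have $\hat y(p_s)\ge0$ for $s>0$ by proposition \ref{propRes},
for $s<0$ by self-duality, and then also for $s=0$. So $V=\bigoplus p_sV$ splits
$y$. For each $s>0$ choose a basis of $p_sV$ which splits $y$ there. By remark
\ref{remDual} the dual basis of $p_{-s}V$ also splits $y$, and the restriction of
$y$ to $p_0V$ is self-dual. By (B2) this restriction is split by a Witt
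decomposition of $p_0V$. Together these choices form a Witt decomposition of $V$
whose apartment $\Sigma'$ contains $y$.

The norm $y^t$ is the point of $\Sigma'$ obtained from $y$ by adding $t_s$ to the
coordinates belonging to $p_sV$. It satisfies (\ref{eqED}) because the $p_s$
commute with $E$, so $y^t\in Y$. The operation $z\mapsto z^t$ commutes with
restriction to $W_i$ and with adding constants. Hence
\[
j(x^t)=y^t .
\]
So $j$ maps $\Sigma$ affinely into $\Sigma'$. It is affine on $X$ because any two
points lie in an apartment. If $\beta$ is separable, the maximal $k_0$-split
torus of $\Sigma$ consists of the elements
$p_0+\sum_{s>0}(c_sp_s+c_s^{-1}p_{-s})$. By (B2) it lies in the torus of
$\Sigma'$.
\end{proof}

\section{Uniqueness results}\label{secUnique}

\subsection{The extensions of a point}

\begin{lemma}\label{lemSkew}
Let $(W,h)$ be any signed hermitian space as in section \ref{secNorms}. Two
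self-dual norms $x,x'$ have the same square norm on the skew elements if and only
if they differ by a translation.
\end{lemma}

\begin{proof}
In the exceptional case both conditions always hold: the building is a line, and
the skew elements are the multiples of $\diag(1,-1)$, which has square norm $0$
at every point. In the other cases we assume that $\hat x=\hat x'$ on the skew
elements and show $x=x'$.

\textbf{Case 1:} There is $d\in\Delta^\times$ with $\rho(d)=-\epsilon d$. By
(\ref{eqRankOne}) the element $[vd,v]$ is skew and has square norm
$2x(v)+\nu(d)$. So $x(v)=x'(v)$ for all $v$.

\textbf{Case 2:} There is no such $d$. Then $c-\epsilon\rho(c)=0$ for all
$c\in\Delta$, so $\epsilon=1$ and $\rho=\id$. If $\dim W\le2$, the space is
anisotropic and the building is a point. Otherwise take a common splitting basis
$(w_s)$ of $x$ and $x'$. For $s\ne t$ the element $[w_s,w_t]-[w_t,w_s]$ is skew.
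Its two terms take values in different lines of the splitting basis, so by
(\ref{eqRankOne}) its square norm is $x(w_s)+x(w_t)$. The same holds for $x'$.
Thus the numbers $x(w_s)-x'(w_s)$ have pairwise sums zero. There are at least
three of them, so they vanish.
\end{proof}

\begin{theorem}\label{thmExt}
The extensions of a point $x\in X$ are exactly the points $j(\tau x)$ with
$\tau\in\Trans$.
\end{theorem}

\begin{proof}
Let $y$ be an extension of $x$. We first show $y\in Y$. For $e\in E$ put
$\omega(e)=\min_{i\in J}\nu(1_ie)$. The element $1_ie$ acts on $W_i$ as a central
scalar, and $\sigma$ preserves $\nu$. Hence
\begin{equation}\label{eqSkewE}
\hat y(e)=\ell_x(e)=\omega(e)\qquad\text{for all skew }e\in E.
\end{equation}
Let $e\in E_i$ and suppose $\beta_i\ne0$. Let $\gamma$ be the component of $\beta$
in the algebra $E_i+E_{-i}$, and let $\gamma^{-1}$ be its inverse there. On this
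algebra, multiplication by $\gamma^{\pm1}$ adds $\pm\nu(\beta_i)$ to $\omega$. The
elements $e_\pm=\frac12(e\pm\sigma(e))$ satisfy $\omega(e_\pm)\ge\nu(e)$, and
\[
e=e_-+\gamma^{-1}\cdot(\gamma e_+).
\]
The three elements $e_-$, $\gamma^{-1}$ and $\gamma e_+$ are skew. So
(\ref{eqSkewE}) gives
\[
\hat y(e)\ge\min\bigl(\omega(e_-),\ \omega(\gamma^{-1})+\omega(\gamma e_+)\bigr)
\ge\nu(e).
\]
The $E_i$ correspond to the distinct irreducible factors of the minimal
polynomial of $\beta$, so at most one index has $\beta_i=0$. For it we have
$E_i=k1_i$, and $\hat y(1_i)\ge0$ because $1_i=1-\sum_{l\ne i}1_l$. This proves
(\ref{eqED}).

Every extension of $x$ is therefore of the form $j(x')$. Since $j$ is a CLF-map,
$j(x')$ extends $x$ if and only if $\ell_{x'}=\ell_x$. This means that
$\hat x_i$ and $\hat x_i'$ agree on $B_i$ for $i\in J_+$, and on the skew elements
of $B_i$ for $i\in J_{un}$. By lemmas \ref{lemSquare}(1) and \ref{lemSkew} it is
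equivalent to $x'\in\Trans x$.
\end{proof}

\subsection{Rigidity}

\begin{remark}\label{remTrans}
The factor $X_i$ has non-trivial translations exactly when $i\in J_+$ or
$(W_i,h_i)$ is exceptional.
\begin{enumerate}
\item In the exceptional case $\sigma$ is trivial on $E_i$. This forces
$\beta_i=0$ and $E_i=k=k_0$. So $\End_D(V_i)=B_i\cong\mathrm M_2(k)$, and the
centraliser $\bU(h|_{V_i\times V_i})$ of $\beta_i$ is $k_0$-isomorphic to
$\bO^{is}_{2,k_0}$.
\item The group $\bH^0$ acts on an exceptional plane with determinant one, hence
by matrices $\diag(c,c^{-1})$. It follows that $\bH^0(k_0)$ commutes with
$\Trans$.
\item Put $p=1_i$ for $i\in J_+$, and let $p\in B_i$ be the projection
$\diag(1,0)$ in the exceptional case. The cocharacter
$c\mapsto cp+c^{-1}\sigma(p)+1-p-\sigma(p)$ of $\bH$ takes values in $\bH^0$. Its
value at a uniformiser of $k_0$ is central in $\bH^0(k_0)$. It acts on $X_i$ by a
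non-zero translation and trivially on the other factors. So a subgroup of
$\Z(\bH^0(k_0))$ acts on $X$ as a full lattice $\mathcal L\subseteq\Trans$.
\end{enumerate}
\end{remark}

\begin{lemma}\label{lemRigid}
An $\mathcal L$-invariant affine function $f:X\to\R$ is constant.
\end{lemma}

\begin{proof}
On each orbit of $\Trans$ the function is affine and periodic, hence constant.
So $f$ descends to the thick Euclidean building $X/\Trans$. Take a wall of an
apartment, a panel in this wall and an interior point $o$ of the panel. Choose
three chambers at the panel, one of them in the apartment. Moving from $o$ into
these chambers, perpendicularly to the panel and by the same small distance, we
reach points $o_1,o_2,o_3$. Any two of the chambers lie in an apartment, so $o$
is the midpoint of any two of the $o_s$. The three numbers $f(o_s)-f(o)$ thus
have pairwise sums zero, and they vanish.

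Hence the linear part of $f$ on the apartment kills the normals of all walls.
These span the direction space, so $f$ is constant on every apartment, and
therefore constant.
\end{proof}

\begin{theorem}\label{thmUnique}
Every affine $\Z(\bH^0(k_0))$-equivariant CLF-map $\phi:X\to\Build(\bG,k_0)$ is
of the form $j\circ\tau$ with $\tau\in\Trans$.
\end{theorem}

\begin{proof}
Write the action of $\Trans$ additively. By theorem \ref{thmExt} there is a
unique function $\tau:X\to\Trans$ with $\phi(x)=j(x+\tau(x))$. The map
$j^{-1}\circ\phi$ is affine and commutes with $\mathcal L$. In the product
$X=(X/\Trans)\times\Trans$, the vector $\tau(x)$ is the difference of the second
coordinates of $j^{-1}(\phi(x))$ and $x$. So $\tau$ is affine and
$\mathcal L$-invariant. By lemma \ref{lemRigid} its coordinates are constant.
\end{proof}

\section{Summary: the main theorem}

\begin{theorem}[{\cite[Theorem 6.1]{Sk1}}]\label{thmMain}
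Let $k$ have odd residue characteristic, and let $\bG$, $\beta$, $E$ and $\bH$ be
as in assumption \ref{assMain}.
\begin{enumerate}
\item There is a CLF-map $j:\Build(\bH,k_0)\to\Build(\bG,k_0)$ which is
injective, affine and $\bH(k_0)$-equivariant and has the following properties.
\begin{enumerate}
\item It sends every apartment into an apartment, and for separable $\beta$ it is
toral.
\item Its image corresponds to the set of self-dual $o_E$-$o_D$-lattice
functions.
\end{enumerate}
\item Any two affine $\Z(\bH^0(k_0))$-equivariant CLF-maps $\phi,\phi'$ satisfy
$\phi=\phi'\circ\tau$ for a translation $\tau$ of $\Build(\bH,k_0)$. Each of them
is $\bH^0(k_0)$-equivariant and has the image described in 1(b).
\item Suppose that $\sigma$ stabilises every $E_i$, and that for no $i$ the
centraliser of $\beta_i$ in $\bU(h|_{V_i\times V_i})$ is $k_0$-isomorphic to
$\bO^{is}_{2,k_0}$. Then $j$ is the only CLF-map.
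\end{enumerate}
\end{theorem}

\begin{proof}
Assertion 1 is theorem \ref{thmExist} together with proposition \ref{propToral}.
Assertion 2 follows from theorem \ref{thmUnique} and remark \ref{remTrans}(2).
Under the hypotheses of 3 we have $\Trans=0$ by remark \ref{remTrans}(1). So
$j(x)$ is the only extension of $x$, by theorem \ref{thmExt}.
\end{proof}

\part{Embedding types}

\section{Embedding types and barycentric coordinates}\label{secTypes}

\begin{assumption}
The residue characteristic of $k$ is now arbitrary, $D$ is a central skewfield of
any index $d$ over $k$, and $V$ has dimension $m$ over $D$. We fix a maximal
unramified subfield $L$ of $D$ and a uniformiser $\pi_D$ normalising it. We put
$\theta(a)=\pi_Da\pi_D^{-1}$ and write $L_f$ for the subextension of $L|k$ of
degree $f$.
\end{assumption}

\subsection{Definitions}

Write $\langle w\rangle$ for the class of a vector $w$ under cyclic permutation.
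Let $w\ne0$ have non-negative integer entries. List its non-zero entries $a_u$ in
cyclic order, and let $b_u$ be the number of steps from $a_u$ to $a_{u+1}$. The
cyclic sequence of pairs $(a_u,b_u)$ determines $\langle w\rangle$. The
\emph{complement} $\langle w\rangle^c$ is the class with the pairs
$(b_u,a_{u+1})$.

An \emph{embedding} $(E,\afr)$ consists of a field extension $E|k$ in $\End_D(V)$
and a hereditary order $\afr$ normalised by $E^\times$. Let $E_D$ be the largest
subextension of $E|k$ which embeds in $L$, let $f$ be its degree, and let $r$ be
the simplicial rank of $\afr$. The embedding type is defined by the following
normal form \cite[2.3.3, 2.3.10]{BG}. There are a $k$-isomorphism
$\eta:L_f\to E_D$ and a basis of $V$, divided into blocks $(i,l)$ of sizes
$\lambda_{i,l}\ge0$ for $0\le i<f$ and $0\le l<r$, such that:
\begin{itemize}
\item $\eta(a)v=v\,\theta^i(a)$ for $v$ in the block $(i,l)$;
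\item $\afr$ is the order of the lattice chain
$\Gamma_0\supsetneq\dots\supsetneq\Gamma_r=\Gamma_0\pi_D$, where $\Gamma_n$ is
spanned by the $v\pi_D$ with $l<n$ and the $v$ with $l\ge n$.
\end{itemize}
The \emph{embedding type} is given by $\langle\row(\lambda)\rangle$, where
$\row(\lambda)$ has the entry $\lambda_{i,l}$ at position $ri+l$.

The reduced building of a general linear group is the set of classes $[x]$ of
norms. The vertex of a lattice is represented by the norm which is split by a
basis of the lattice and vanishes on this basis. Over a skewfield $\Delta$, the
vertices of a chamber come from a maximal chain of lattices
$\Theta_1\supsetneq\Theta_2\supsetneq\dots\supsetneq\Theta_1\pi_\Delta$. The
\emph{local type} of a point of the closed chamber is the cyclic class of its
barycentric coordinates, listed in this order.

Let $B$ be the centraliser of $E_D$ in $\End_D(V)$. The map $j_{E_D}$ of
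\cite{BL} sends an $E_D^\times$-fixed point $[y]$ to the point $[x]$ of the
reduced building of $B^\times$ with $\hat x=\hat y|_B$. This condition determines
$[x]$ by lemma \ref{lemSquare}(1), whose proof is valid in every residue
characteristic.

\subsection{The local type of the barycentre}

\begin{theorem}[{\cite[Theorem 11.3]{Sk1}}]
Let $M_\afr$ be the barycentre of the facet of $\afr$, and let
$\langle\mu\rangle$ be the local type of $j_{E_D}(M_\afr)$. Then
$rf\mu\in\mathbb N_0^m$ and $\langle\row(\lambda)\rangle=\langle rf\mu\rangle^c$.
\end{theorem}

\begin{proof}
On a basis vector $v$ of the block $(i,l)$ the norm of $\Gamma_n$ is $-1/d$ if
$l<n$ and $0$ otherwise. Averaging over $0\le n<r$ and adding a constant, we get
$M_\afr=[y]$, where $y$ is split by the basis and $y(v)=l/(rd)$. Replace each $v$
by $w=v\pi_D^i$. Then
\[
\eta(a)w=wa\quad(a\in L_f),\qquad y(w)=\frac{ri+l}{rd}.
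\]
Number the new basis so that the integers $n_s=rd\,y(w_s)$ satisfy
$0\le n_1\le\dots\le n_m<rf$. The vector $\row(\lambda)$ records how often each
of $0,\dots,rf-1$ occurs among them.

In this basis $B=\mathrm M_m(\Delta)$, where $\Delta$ is the centraliser of $L_f$
in $D$. It has the uniformiser $\pi_\Delta=\pi_D^f$. Let $x$ be the restriction
of $y$ to $\bigoplus w_s\Delta$. For $b\in B$ both $\hat x(b)$ and $\hat y(b)$
equal $\min_s(y(bw_s)-y(w_s))$. So $j_{E_D}(M_\afr)=[x]$.

Put $n_{m+1}=n_1+rf$. For $1\le s\le m$ let $\Theta_s$ be the lattice with basis
$w_1\pi_\Delta,\dots,w_s\pi_\Delta,w_{s+1},\dots,w_m$, and give it the weight
$(n_{s+1}-n_s)/(rf)$. The weights are non-negative with sum $1$. The weighted
barycentre of the norms of the $\Theta_s$ takes at $w_t$ the value
\[
-\frac fd\sum_{s\ge t}\frac{n_{s+1}-n_s}{rf}=x(w_t)-\frac{n_{m+1}}{rd}.
\]
So this barycentre represents $[x]$, and
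\[
\langle rf\mu\rangle=\langle n_2-n_1,\ n_3-n_2,\ \dots,\ n_{m+1}-n_m\rangle .
\]
Let $(a_u,b_u)$ be the pairs of $\row(\lambda)$. The sequence $(n_s)$ takes a
value $a_u$ times and then jumps by $b_u$. So its differences have the pairs
$(b_u,a_{u+1})$. The complement has the pairs $(a_{u+1},b_{u+1})$, and it is
therefore $\langle\row(\lambda)\rangle$.
\end{proof}

\end{document}
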